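\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\hfill$\triangle$\end{rem}}

\newcommand{\cO}{\mathscr O}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\kmod}{\Bbbk\mbox{\bf -mod}}

\begin{document}

\begin{center}
{\large\bf LIE ALGEBROID COHOMOLOGY AS A DERIVED FUNCTOR,\\[5pt]
WITHOUT THE ENVELOPING ALGEBRA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
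\end{center}

\bigskip
\begin{quote}\small
{\sc Abstract.} We give a short, self-contained proof of Bruzzo's theorem that
the hypercohomology of a locally free Lie algebroid is the derived functor of
invariant global sections. The enveloping algebra, the
Poincar\'e-Birkhoff-Witt theorem and Rinehart's resolution are replaced by a
one-line recursion and a lifting lemma. The proof works on any ringed space and
in any characteristic.
\end{quote}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The Chevalley-Eilenberg complex of a Lie algebra computes the derived functors
of the functor of invariants. Bruzzo \cite{Bruzzo} extended this classical fact
to a locally free Lie algebroid $\cL$ on a noetherian separated scheme $X$ over
a field: the hypercohomology of the Chevalley-Eilenberg-de Rham complex with
coefficients in a representation $\cM$ gives the derived functors of
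$\cM\mapsto\Gamma(X,\cM^\cL)$. His proof constructs the universal enveloping
algebroid $\mathfrak U(\cL)$, identifies representations with modules over it,
and uses the exactness of the complex
$\mathfrak U(\cL)\otimes\Lambda^\bullet\cL$. The difficulty lies in the last
step, which is taken from Rinehart \cite{Rinehart} and rests on his
Poincar\'e-Birkhoff-Witt (PBW) theorem. The same resolution is used in
\cite{ABR}. For an approach to the affine case through nonhomogeneous Koszul
duality, see \cite{Pos}.

In this paper we prove the theorem without these tools, by writing down enough
acyclic representations. They are modules of jets, defined by the rule that an
$(n+1)$-jet is an $n$-jet together with a closed $1$-form that prolongs its
derivative. This rule says that the first cohomology of a certain Koszul complex
vanishes. The higher cohomology then vanishes for formal reasons, and one can
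integrate closed forms order by order. The same jets provide enough injectives.
Apart from the definition of the complex, we only use textbook facts about
$\delta$-functors, injective modules and sheaf cohomology. The space $X$ may be
any ringed space, so that singular schemes and analytic spaces are treated at
the same time.

The ingredients have a long history. Prolongation, and the use of Koszul
cohomology to lift jets, come from the formal theory of differential equations
of Spencer, Quillen and Goldschmidt \cite{Spencer,Quillen,Gold}. The closest
construction we know is that of Flood, Mantegazza and Winther \cite{FMW}. They
define jets as iterated kernels for a differential calculus generated by
functions and their differentials, and lift them when a Spencer cohomology group
vanishes. Jets of a Lie algebroid appear in \cite{NT}, where they are defined by
dualizing the enveloping algebra and are studied by means of the PBW theorem.
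The passage from the first Koszul cohomology to the higher ones is the rigidity
argument of Auslander and Buchsbaum \cite[Prop.~2.8]{AB}, and the idea that
Koszul exactness controls PBW phenomena is found in \cite{BG}. The $\delta$-functor
strategy is that of \cite{Bruzzo}, where the stalkwise construction of
injectives is also suggested. Our contribution is to combine these ideas into a
direct proof.

Section \ref{gen} fixes the notation. Section \ref{derived} contains the whole
proof. In Section \ref{qcoh} we show that the theorem also holds within the
category of quasi-coherent representations.

\section{Generalities}\label{gen}

Let $\Bbbk$ be a field, or indeed any commutative ring, and let $X$ be a
topological space with a sheaf $\cO_X$ of commutative $\Bbbk$-algebras.

\subsection{Lie algebroids and their representations}
A Lie algebroid on $X$ is an $\cO_X$-module $\cL$ with a $\Bbbk$-linear Lie
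bracket and an $\cO_X$-linear, bracket-preserving map $a$ to the sheaf of
$\Bbbk$-derivations of $\cO_X$, such that $[s,ft]=f[s,t]+a(s)(f)\,t$. Throughout,
$\cL$ is locally free of finite rank.

A representation of $\cL$ is an $\cO_X$-module $\cM$ on which the sections $s$
of $\cL$ act by $\Bbbk$-linear operators $\rho(s)$, depending $\cO_X$-linearly
on $s$, with
\[
\rho(s)(fm)=f\rho(s)m+a(s)(f)\,m,\qquad \rho([s,t])=[\rho(s),\rho(t)].
\]
Representations form an abelian category $\Rep(\cL)$, in which kernels and
cokernels are those of the underlying sheaves. We write $\Hom_\cL$ for its
morphisms.

\begin{remark}
In \cite{Bruzzo} representations are first introduced as coherent sheaves, but
the derived functors are taken in the category of all sheaves of
$\mathfrak U(\cL)$-modules, which is our $\Rep(\cL)$. Some enlargement is
necessary: already for a one-dimensional Lie algebra over a field, the category
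of finite-dimensional representations has no nonzero injective object. The other
natural enlargement is treated in Section \ref{qcoh}.
\end{remark}

\subsection{The Chevalley-Eilenberg-de Rham complex}
We set $\Omega^p=\Lambda^p\cL^\ast$ and $\Omega^p(\cM)=\Omega^p\otimes_{\cO_X}\cM$.
A linear map $\phi$ of modules induces a map on forms, still denoted by $\phi$.
For a representation $\cM$, the differential of the complex $\Omega^\bullet(\cM)$
is
\begin{align*}
(\nabla\omega)(s_0,\dots,s_p)={}&\sum_i(-1)^i\rho(s_i)\,
 \omega(s_0,\dots,\hat s_i,\dots,s_p)\\
&+\sum_{i<j}(-1)^{i+j}\omega([s_i,s_j],s_0,\dots,\hat s_i,\dots,\hat s_j,\dots,s_p).
\end{align*}
For $\cM=\cO_X$ and $\rho=a$ it is denoted by $d$, and makes $\Omega^\bullet$ a
sheaf of differential graded algebras. In general one has
\begin{equation}\label{conn}
\nabla(\alpha\otimes m)=d\alpha\otimes m+(-1)^p\alpha\wedge\nabla m,
\qquad \alpha\in\Omega^p.
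\end{equation}
As usual, a representation is the same as a flat connection, that is, an additive
map $\nabla\colon\cM\to\Omega^1(\cM)$ such that
$\nabla(fm)=f\nabla m+df\otimes m$ and, after extension by \eqref{conn},
$\nabla^2=0$. This is the only description we shall use.

The sheaf of invariants is $\cM^\cL=\ker(\nabla\colon\cM\to\Omega^1(\cM))$. The
functors to be compared, from $\Rep(\cL)$ to $\kmod$, are
\[
I^\cL(\cM)=\Gamma(X,\cM^\cL)\qquad\text{and}\qquad
\HH^i(\cL;\cM)=\HH^i(X,\Omega^\bullet(\cM)),
\]
where hypercohomology is taken in the category of sheaves of $\Bbbk$-modules.

\subsection{Lie-Rinehart algebras}
When $X$ is a point, $\cO_X$ is an algebra $A$, a Lie algebroid is called a
$(\Bbbk,A)$-Lie-Rinehart algebra $L$, and we write $H^i(L;M)$ for the cohomology
of $\Omega^\bullet(M)$. For general $X$, each stalk $\cL_x$ is a
$(\Bbbk,\cO_{X,x})$-Lie-Rinehart algebra. It is free of finite rank, and its
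algebra of forms is $\Omega^\bullet_x$.

\section{Cohomology as a derived functor}\label{derived}

\subsection{The module of jets}
Let $L$ be a $(\Bbbk,A)$-Lie-Rinehart algebra, free of finite rank over $A$, and
let $E$ be an $A$-module. We shall define $A$-modules $J_n$, with $A$-linear maps
$\pi\colon J_n\to J_{n-1}$ and additive maps
$\nabla\colon J_n\to\Omega^1(J_{n-1})$, such that
\begin{equation}\label{rules}
\nabla(fu)=f\nabla u+df\otimes\pi u,\qquad \nabla\pi=\pi\nabla,\qquad\nabla^2=0.
\end{equation}
Here $\nabla$ is extended to a map $\Omega^p(J_n)\to\Omega^{p+1}(J_{n-1})$ by
\begin{equation}\label{forms}
\nabla(\alpha\otimes u)=d\alpha\otimes\pi u+(-1)^p\alpha\wedge\nabla u .
\end{equation}
The first identity in \eqref{rules} makes this well defined. The other two, once
known on $J_n$, hold on $\Omega^\bullet(J_n)$. For the second this is clear, and
the third follows from
$\nabla^2(\alpha\otimes u)=(-1)^pd\alpha\wedge(\pi\nabla-\nabla\pi)u
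+\alpha\wedge\nabla^2u$.

We start with $J_n=0$ for $n<0$ and $J_0=E$, and for $n\ge0$ we set
\begin{equation}\label{jets}
J_{n+1}=\{(u,\omega)\in J_n\times\Omega^1(J_n)\ \vert\
\nabla u=\pi\omega,\ \nabla\omega=0\},
\end{equation}
\[
\pi(u,\omega)=u,\qquad\nabla(u,\omega)=\omega,\qquad
f\cdot(u,\omega)=(fu,\,f\omega+df\otimes u).
\]
The last formula makes $J_n\times\Omega^1(J_n)$ an $A$-module, as $d$ is a
derivation. The subgroup $J_{n+1}$ is a submodule, because for
$(u,\omega)\in J_{n+1}$
\[
\nabla(fu)=\pi(f\omega+df\otimes u),\qquad
\nabla(f\omega+df\otimes u)=df\wedge\pi\omega-df\wedge\nabla u=0 .
\]
The identities \eqref{rules} hold on $J_{n+1}$ by definition.

Let $J(E)=\varprojlim J_n$, the limit being taken along $\pi$. Since $\Omega^p$
is free of finite rank, $\Omega^p(J(E))=\varprojlim\Omega^p(J_n)$. By
\eqref{rules} and \eqref{forms}, the formula $(\nabla u)_n=\nabla u_{n+1}$ makes
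$J(E)$ a representation of $L$, and the same formula gives the differential on
forms.

\begin{prop}\label{adjoint}
For every representation $M$ of $L$, composition with the projection
$J(E)\to J_0=E$ is a bijection $\Hom_L(M,J(E))\to\Hom_A(M,E)$.
\end{prop}

\begin{proof}
A morphism $M\to J(E)$ is a sequence of $A$-linear maps $\phi_n\colon M\to J_n$
with
\begin{equation}\label{compat}
\pi\phi_n=\phi_{n-1},\qquad\nabla\phi_n=\phi_{n-1}\nabla .
\end{equation}
These conditions are empty for $n=0$, and at level $n+1$ they say that
\[
\phi_{n+1}(m)=(\phi_nm,\ \phi_n\nabla m).
\]
So we need only check that, if $\phi_n$ satisfies \eqref{compat}, this formula
defines an $A$-linear map to $J_{n+1}$. By \eqref{conn} and \eqref{forms}, the
identities \eqref{compat} also hold on forms. Hence
$\nabla\phi_nm=\phi_{n-1}\nabla m=\pi\phi_n\nabla m$ and
$\nabla\phi_n\nabla m=\phi_{n-1}\nabla^2m=0$, so that $\phi_{n+1}(m)\in J_{n+1}$.
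Linearity follows from $\nabla(fm)=f\nabla m+df\otimes m$.
\end{proof}

\subsection{Integrating closed forms}
Let $G_n=\ker(\pi\colon J_n\to J_{n-1})$ and $G=\bigoplus_n G_n$. As $\Omega^p$
is free, $\Omega^p(G_n)$ is the kernel of $\pi$ on $\Omega^p(J_n)$. Thus $\nabla$
maps $\Omega^p(G_n)$ to $\Omega^{p+1}(G_{n-1})$, and $\Omega^\bullet(G)$ is a
complex.

\begin{lemma}\label{koszul}
The complex $\Omega^\bullet(G)$ is exact in positive degrees.
\end{lemma}

\begin{proof}
Exactness in degree $1$ is part of the definition \eqref{jets}: a closed
$\omega\in\Omega^1(G_n)$ is the differential of $(0,\omega)\in G_{n+1}$.

Let $\xi_1,\dots,\xi_r$ be a basis of $\Omega^1$, and write
$\nabla g=\sum_i\xi_i\otimes\partial_ig$ for $g\in G$. The operators $\partial_i$
are $A$-linear since $\pi=0$ on $G$, commute since $\nabla^2=0$, and are locally
nilpotent since they lower the index $n$. For $0\le s\le r$, let $K_s$ be the
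Koszul complex $\Lambda^\bullet(\xi_1,\dots,\xi_s)\otimes G$ with differential
$\sum_{i\le s}\xi_i\wedge\partial_i$. By \eqref{forms}, $K_r=\Omega^\bullet(G)$.
The subcomplex $\xi_s\wedge K_{s-1}$ of $K_s$ has quotient $K_{s-1}$, whence
exact sequences
\[
H^{p-1}(K_{s-1})\to H^p(K_s)\to H^p(K_{s-1})
\xrightarrow{\ \partial_s\ }H^p(K_{s-1}).
\]
If $H^1(K_s)=0$, then $\partial_s$ is both injective and locally nilpotent on
$H^1(K_{s-1})$, so that this group vanishes. Hence $H^1(K_s)=0$ for all $s$. Now
$K_0$ is concentrated in degree $0$, and by induction on $s$ the same sequences
give $H^p(K_s)=0$ for all $p\ge2$.
\end{proof}

The next lemma says that the defining property of $J_{n+1}$ persists for forms of
every degree.

\begin{lemma}\label{lift}
Let $n\ge-1$ and $p\ge0$. If $\eta\in\Omega^p(J_n)$ and
$\omega\in\Omega^{p+1}(J_n)$ satisfy $\nabla\eta=\pi\omega$ and $\nabla\omega=0$,
there is $\eta'\in\Omega^p(J_{n+1})$ with $\pi\eta'=\eta$ and $\nabla\eta'=\omega$.
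\end{lemma}

\begin{proof}
We use induction on $n$, for all $p$ at once. For $n=-1$ take $\eta'=0$. Let
$n\ge0$. Given $u\in J_n$, the case $n-1$, applied to the pair $(\nabla u,0)$,
yields $\theta\in\Omega^1(J_n)$ with $\pi\theta=\nabla u$ and $\nabla\theta=0$,
that is, $(u,\theta)\in J_{n+1}$. So $\pi\colon J_{n+1}\to J_n$ is surjective.

We may therefore choose $\tilde\eta\in\Omega^p(J_{n+1})$ with
$\pi\tilde\eta=\eta$. The form $\omega-\nabla\tilde\eta$ is killed by $\pi$ and by
$\nabla$. By Lemma \ref{koszul} it equals $\nabla\gamma$ for some
$\gamma\in\Omega^p(G_{n+1})$, and we take $\eta'=\tilde\eta+\gamma$.
\end{proof}

\begin{prop}\label{acyclic}
$H^i(L;J(E))=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $\omega=(\omega_n)$ be a closed form of degree $i>0$, and set $\eta_0=0$, so
that $\nabla\eta_0=0=\pi\omega_0$. Given $\eta_n\in\Omega^{i-1}(J_n)$ with
$\nabla\eta_n=\pi\omega_n$, Lemma \ref{lift} yields $\eta_{n+1}$ with
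$\pi\eta_{n+1}=\eta_n$ and $\nabla\eta_{n+1}=\omega_n=\pi\omega_{n+1}$. Then
$\eta=(\eta_n)$ is a primitive of $\omega$.
\end{proof}

\subsection{Lie algebroid cohomology}
We now return to the ringed space $X$.

\begin{thm}\label{main}
Let $\cL$ be a locally free Lie algebroid on $X$. The category $\Rep(\cL)$ has
enough injectives, and there is an isomorphism of $\delta$-functors
\[
R^iI^\cL\simeq\HH^i(\cL;-)\colon\Rep(\cL)\to\kmod,\qquad i\ge0.
\]
\end{thm}

\begin{proof}
The functor $\cM\mapsto\Omega^\bullet(\cM)$ is exact, as each $\Omega^p$ is
locally free. So $\HH^\bullet(\cL;-)$ is a $\delta$-functor, and its term of
degree zero is $\Gamma(X,\cM^\cL)=I^\cL(\cM)$. By Grothendieck's
criterion\footnote{Let $T^\bullet$ be a $\delta$-functor on an abelian category
with enough injectives. If every object embeds into one on which all $T^i$ with
$i>0$ vanish, then $T^\bullet\simeq R^\bullet T^0$. See
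\cite[Prop.~2.2.1]{Tohoku} or \cite[III.1.3A and III.1.4]{Hart}.}
it suffices to embed every representation $\cM$ into an injective representation
$\cI$ such that $\HH^i(\cL;\cI)=0$ for $i>0$.

For each $x\in X$, embed $\cM_x$ into an injective $\cO_{X,x}$-module $E_x$, and
form the representation $J(E_x)$ of $\cL_x$. Following Godement, define a sheaf
$\cI$ by $\cI(U)=\prod_{x\in U}J(E_x)$. Since $\Omega^p$ is locally free of
finite rank,
\[
\Gamma(U,\Omega^p(\cI))=\prod_{x\in U}\Omega^p_x\otimes_{\cO_{X,x}}J(E_x).
\]
Thus the connections on the factors make $\cI$ a representation. The sheaves
$\Omega^p(\cI)$ are flasque, so the hypercohomology of $\Omega^\bullet(\cI)$ is
the cohomology of its complex of global sections. By Proposition \ref{acyclic},
\[
\HH^i(\cL;\cI)=\prod_{x\in X}H^i(\cL_x;J(E_x))=0\qquad\text{for }i>0 .
\]

For any representation $\cN$, an $\cO_X$-linear map $\cN\to\cI$ is the same as a
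family of linear maps $\cN_x\to J(E_x)$, and it commutes with $\nabla$ exactly
when they all do. By Proposition \ref{adjoint},
\[
\Hom_\cL(\cN,\cI)=\prod_{x\in X}\Hom_{\cO_{X,x}}(\cN_x,E_x).
\]
This is an exact functor of $\cN$, so $\cI$ is injective. Finally, the inclusions
$\cM_x\subset E_x$ correspond to a morphism $\cM\to\cI$. It is a monomorphism,
because a section in its kernel has all germs equal to zero.
\end{proof}

Evaluation at $1$ identifies $\Hom_\cL(\cO_X,\cM)$ with $I^\cL(\cM)$, so we also
recover the description of the cohomology by Ext groups given in \cite{Bruzzo}.

\begin{corol}
There are natural isomorphisms
$\HH^i(\cL;\cM)\simeq\Ext^i_{\Rep(\cL)}(\cO_X,\cM)$.
\end{corol}

\begin{remark}
By Proposition \ref{adjoint} and the uniqueness of adjoints, $J(E)$ is isomorphic
to the coinduced module $\Hom_A(\mathfrak U(L),E)$. With that definition, the
usual proof of acyclicity first determines the associated graded module by the
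PBW theorem. With the definition \eqref{jets}, we never have to determine $G$.
The place of the PBW theorem is taken by the surjectivity of $\pi$, proved in the
first paragraph of the proof of Lemma \ref{lift}.
\end{remark}

\section{Quasi-coherent representations}\label{qcoh}

When $X$ is a scheme, one may prefer to derive $I^\cL$ in the abelian subcategory
$\Rep_{\rm qc}(\cL)$ of quasi-coherent representations. It is enough to replace
points by affine open sets.

\begin{thm}
Let $\cL$ be a locally free Lie algebroid on a noetherian separated
$\Bbbk$-scheme $X$. Then Theorem \ref{main} holds with $\Rep_{\rm qc}(\cL)$ in
place of $\Rep(\cL)$.
\end{thm}

\begin{proof}
As before, we must embed a quasi-coherent representation $\cM$ into an injective
object with no higher hypercohomology. Cover $X$ by finitely many affine open
sets $U$ on which $\cL$ is free, with inclusions $j_U\colon U\to X$. Embed
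$\cM(U)$ into an injective $\cO_X(U)$-module $E_U$, and form the representation
$J(E_U)$ of $\cL(U)$. Its connection extends uniquely to localizations by the
Leibniz rule, and so defines a quasi-coherent representation $\cJ_U$ of
$\cL\vert_U$. Let $\cI=\bigoplus_Uj_{U\ast}\cJ_U$. By the projection formula
$\Omega^p(\cI)=\bigoplus_Uj_{U\ast}\Omega^p(\cJ_U)$, so that $\cI$ is a
quasi-coherent representation of $\cL$.

As $X$ is separated, each $j_U$ is an affine morphism, with affine source.
Therefore the sheaves $\Omega^p(\cI)$ have no higher cohomology
\cite[III.3.5 and Ex.~III.4.1]{Hart}, and by Proposition \ref{acyclic}
\[
\HH^i(\cL;\cI)=\bigoplus_UH^i(\cL(U);J(E_U))=0\qquad\text{for }i>0.
\]
For a quasi-coherent representation $\cN$, Proposition \ref{adjoint} gives
\[
\Hom_\cL(\cN,\cI)=\bigoplus_U\Hom_{\cL(U)}(\cN(U),J(E_U))
=\bigoplus_U\Hom_{\cO_X(U)}(\cN(U),E_U).
\]
This is exact in $\cN$, so $\cI$ is injective. The inclusions $\cM(U)\subset E_U$
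correspond to a morphism $\cM\to\cI$ whose kernel is quasi-coherent and has no
nonzero sections on any member of the cover, hence is zero.
\end{proof}

\end{document}
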